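# The exact strength of inquisitive first-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that validity in inquisitive first-order logic InqBQ is many-one equivalent to validity in full second-order logic. This holds already for sentences with one unary predicate, one variable and no equality. Every signature gives either a decidable validity problem or one of this complexity. We also determine, level by level, the expressive power of InqBQ with auxiliary symbols and of the team logic InqBT+[x]. The latter defines exactly the downward closed second-order team properties. Finally, we show that auxiliary symbols are necessary: without them, InqBQ fails to define even some persistent first-order properties.

## 1. Introduction

Kontinen and Ciardelli [1] showed that InqBQ and inquisitive team logic InqBT express properties that are not first-order, and that the extension InqBT+[x] defines finiteness. They asked for the exact expressive power of InqBQ and InqBT in relation to fragments of second-order logic. They also asked whether these logics are compact and axiomatizable.

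The strongest related results I know are the following.

- Ciardelli and Kontinen [2] proved that InqBQ and InqBT are neither compact nor recursively axiomatizable. For InqBQ this extends to relational signatures without equality. Their reduction starts from first-order finite validity, a $\Pi^0_1$ problem.
- Engström and Kontinen [3] encoded second-order sentences as open formulas on full teams, and deduced second-order complexity of validity. Their theorem concerns FOT(→), a proper extension of InqBT that has a contradictory negation and is not downward closed.
- Yang [4] captured second-order sentences in intuitionistic dependence logic, which has a function-choosing existential quantifier.
- The classical-antecedent and restricted-existential fragments of InqBQ are first-order and axiomatizable [5, 6].

Theorems A and B below address expressive power. Theorems C and D determine the complexity of validity for every signature. For comparison with Theorem C, the one-variable fragments of classical and intuitionistic logic are decidable. With one unary predicate, intuitionistic logic becomes undecidable at two variables [7].

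I use several ideas from this literature. Simulating second-order quantifiers by subteams appears in [3, 4]. Placing a formula that says "something is missing" in the consequent of an implication comes from [1, 2]. Lemma 1 extends the coherence calculations of [6], and the counting sentences of §5.3 are adapted from that paper. Lemma 5 is in the style of Friedman's A-translation.

## 2. Definitions and results

Signatures are finite. Write $\sqcup$ for inquisitive disjunction and $\mathsf E$ for the inquisitive existential quantifier. Formulas are built from atoms and $\bot$ by $\wedge,\sqcup,\to,\forall,\mathsf E$, with $\to$ binding most weakly. A formula is *classical* if it contains neither $\sqcup$ nor $\mathsf E$. Put $\neg\varphi:=\varphi\to\bot$ and $?\varphi:=\varphi\sqcup\neg\varphi$. The classical $\vee$ and $\exists$ are defined from $\neg,\wedge,\forall$.

A model has a nonempty domain $D$ and a set of worlds, each carrying a structure with universe $D$. A *state* is a set of worlds. Elements of $D$ may occur in formulas as parameters. Equality is identity, except in Theorem D(a). Support is defined as follows.

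- $s$ supports an atom iff the atom is true at every world of $s$, and $s\models\bot$ iff $s=\emptyset$.
- $s\models\varphi\wedge\psi$ iff $s$ supports both formulas, and $s\models\varphi\sqcup\psi$ iff it supports at least one.
- $s\models\varphi\to\psi$ iff every $t\subseteq s$ supporting $\varphi$ supports $\psi$.
- $s\models\forall x\varphi$ iff $s\models\varphi(d)$ for all $d\in D$, and $s\models\mathsf Ex\varphi$ iff this holds for some $d\in D$.

A state *refutes* $\varphi$ if it does not support it. We use these standard facts [8].

- Support is *persistent*, that is, inherited by substates. The empty state supports every formula.
- A classical $\alpha$ is supported iff it is true at every world. Hence $s\models\alpha\to\varphi$ iff $s[\alpha]\models\varphi$, where $s[\alpha]$ is the set of worlds of $s$ at which $\alpha$ is true.
- Support is invariant under isomorphism and depends only on the set of structures carried by the worlds. We may therefore identify worlds with structures, and we do so whenever we count worlds.

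InqBT has the same formulas. A team $X$ of assignments to $\bar x$ in a structure $\mathfrak A$ gives a state $s_X$. It consists of the expansions of $\mathfrak A$ in which the variables $\bar x$, read as constants, take a tuple of values from $X$. Once bound variables are renamed apart from $\bar x$, satisfaction by $X$ is support at $s_X$. The logic InqBT+[x] adds the clause
$$X\models[y]\varphi\iff\{g[y\mapsto d]:g\in X,\ d\in D\}\models\varphi .$$

**Rank.** Atoms and $\bot$ have rank 0. Quantifiers, including $[y]$, preserve rank, and $\wedge,\sqcup$ take the maximum. The rank of $\varphi\to\psi$ is $\operatorname{rk}\psi$ if $\varphi$ is classical, and $\max(\operatorname{rk}\varphi+1,\operatorname{rk}\psi)$ otherwise. In InqBQ, rank 0 is the classical-antecedent fragment.

**Auxiliary symbols.** Let $\Sigma\subseteq\Sigma^+$. For a $\Sigma$-state $s$, let $s^+$ be the set of all $\Sigma^+$-expansions of its worlds. A $\Sigma^+$-sentence $\varphi$ *defines with auxiliary symbols* the property "$s^+\models\varphi$". This is the counterpart for states of a prefix $[y_1]\cdots[y_m]$.

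**Samples.** Let $\Sigma^{(k)}$ be $\Sigma$ with the arity of every nonlogical symbol raised by $k$. A *$k$-sample* of $s$ is a map $f:D^k\to s$. It gives a $\Sigma^{(k)}$-structure $\mathfrak A_f$ on $D$, in which $\sigma(\bar a,\bar b)$ is interpreted as $\sigma(\bar b)$ is in the world $f(\bar a)$. Let $\mathcal U_n$ be the class of properties
$$\text{“}\mathfrak A_f\models\Phi\text{ for every }k\text{-sample }f\text{ of }s\text{”},\qquad k\ge0,\quad\Phi\in\Pi^1_n .$$
In the two-sorted encoding of [1] this is a fragment of second-order logic. It has one quantifier $\forall f:D^k\to W$, followed by a $\Pi^1_n$ formula that quantifies only over individuals and relations on individuals.

In Theorems A and B and in §§3–4, domains have at least two elements, and team properties contain the empty teams. A team is regarded as a relation when we speak of second-order definability.

**Theorem A.** Let $n\ge1$.

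(a) A property of states is definable with auxiliary symbols by an InqBQ sentence of rank at most $n$ iff it belongs to $\mathcal U_n$. Auxiliary constants suffice.

(b) A team property is definable by an InqBT+[x] formula of rank at most $n$ iff it is downward closed and $\Pi^1_n$. The formula can be taken to be $[y_1]\cdots[y_m]\varphi$ with $\varphi$ in InqBT. In particular, sentences of InqBT+[x] have exactly the expressive power of second-order logic.

A *dependency notion* is an isomorphism-closed class of $k$-ary relations, viewed as a team property in the empty vocabulary that does not depend on the ambient domain. It is *finitely coherent* if, for some $N$, a relation belongs to it iff all its subrelations with at most $N$ tuples do.

**Theorem B.** Without auxiliary symbols, the following hold.

(a) A dependency notion is definable in InqBT iff it is finitely coherent. For example, acyclicity is not definable.

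(b) Let $L$ be any class of second-order sentences closed under replacing a relation symbol by $\top$. Then the InqBT-definable team properties do not coincide with the downward closed $L$-definable ones.

(c) Some persistent property of states is definable in two-sorted first-order logic but not in InqBQ.

Call a problem *SO-complete* if it is many-one equivalent to validity in full second-order logic. Let $\mathcal L(P,x)$ be the set of InqBQ sentences whose only atom is $Px$ and whose only variable is $x$.

**Theorem C.** Validity for $\mathcal L(P,x)$ is SO-complete. Entailment in $\mathcal L(P,x)$ is not compact.

**Theorem D.** For every signature $\Sigma$, validity in InqBQ is either decidable or SO-complete.

(a) Suppose equality is absent, or is read as a world-dependent congruence as in [2, 8]. Then validity is decidable iff $\Sigma$ has no predicate of positive arity, where equality counts as such a predicate.

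(b) Suppose equality is present and read as identity. Then validity is decidable iff the other symbols are propositional letters and at most one constant.

## 3. Proof of Theorem A

### 3.1 The upper bound in (a)

A state can have exponentially many worlds, so implication looks like a third-order quantifier over $D$. The following lemma shows that second order suffices.

**Lemma 1.** For every $\varphi$ there is $k$ such that every state refuting $\varphi(\bar b)$ has a substate of size at most $|D|^k$ refuting $\varphi(\bar b)$.

*Proof.* Induct on $\varphi$. For atoms and $\bot$, one world suffices. For $\wedge$ and $\forall$, use a small substate refuting one conjunct or instance.

For $\sqcup$ and $\mathsf E$, take the union of small substates refuting each disjunct or instance. By persistence the union refutes all of them, and the exponent grows by at most one.

If $s$ refutes $\psi\to\chi$, some $t\subseteq s$ supports $\psi$ and refutes $\chi$. A small $t'\subseteq t$ refuting $\chi$ still supports $\psi$, so it refutes $\psi\to\chi$. ∎

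Refuting states are nonempty. So, for this $k$, a state supports $\varphi$ iff the range of each of its $k$-samples does.

For a $k$-ary relation variable $T$, we define $\psi^*(T)$ so that $\mathfrak A_f\models\psi^*(T)$ iff $f[T]\models\psi$. For classical $\alpha$, let $\alpha^{\bar z}$ be $\alpha$ with $\bar z$ inserted as the extra arguments of every symbol.

- For classical $\alpha$, let $\alpha^*(T)$ be $\forall\bar z(T\bar z\to\alpha^{\bar z})$.
- Translate $\wedge,\sqcup,\forall,\mathsf E$ by $\wedge,\vee,\forall,\exists$.
- For classical $\alpha$, let $(\alpha\to\psi)^*(T)$ be $\psi^*(\{\bar z:T\bar z\wedge\alpha^{\bar z}\})$.
- Otherwise, let $(\psi\to\chi)^*(T)$ be $\forall T'\subseteq T\,(\psi^*(T')\to\chi^*(T'))$.

The last clause is correct because the substates of $f[T]$ are the sets $f[T']$ with $T'\subseteq T$.

Up to equivalence, $\Pi^1_n$ is closed under $\wedge$, $\vee$, first-order quantifiers and universal second-order quantifiers. Hence formulas of rank 0 have first-order translations, and formulas of rank at most $n$ have $\Pi^1_n$ translations.

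A $k$-sample of $s^+$ is a $k$-sample of $s$ together with an arbitrary interpretation of the auxiliary symbols at their raised arities. Let $\Phi$ be $\varphi^*(D^k)$ with those symbols universally quantified. Then $s^+\models\varphi$ iff $\mathfrak A_f\models\Phi$ for all $k$-samples $f$ of $s$. So the property is in $\mathcal U_n$.

### 3.2 The lower bound in (a)

Let $\Phi$ be a $\Pi^1_n$ sentence of $\Sigma^{(k)}$. Since $|D|\ge2$, each block of second-order quantifiers can be coded by one relation variable, and these variables can be given a common arity $r$. Thus $\Phi$ is equivalent to $\Phi_0$, where
$$\Phi_{j-1}=\forall X_j\,\neg\Phi_j\qquad(1\le j\le n)\tag{1}$$
and $\Phi_n$ is first-order. Put $\Phi_n$ in negation normal form with unnested atoms.

Add tuples of constants $\bar c$ and $\bar e$ of lengths $k$ and $r$. Add further pairs of constants, whose equalities serve as independent propositional letters. Let $p$ be one of these letters, and let $\tau_0,\dots,\tau_n$ be satisfiable, mutually exclusive Boolean combinations of the others. Put
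$$\kappa_0(\bar z):=\tau_0\wedge\bar c=\bar z,\qquad\kappa_i(\bar z):=\tau_i\wedge\bar e=\bar z\quad(1\le i\le n).$$

Say that $t\subseteq s^+$ *holds* $(f,X_1,\dots,X_j)$ if, for all tuples $\bar a$ of the appropriate length:

1. $t[\kappa_0(\bar a)]$ is nonempty, and all its worlds have $\Sigma$-reduct $f(\bar a)$.
2. For $1\le i\le j$, the set $t[\kappa_i(\bar a)]$ is nonempty. The letter $p$ is true throughout it if $\bar a\in X_i$, and false throughout it otherwise.
3. For $j<i\le n$, the letter $p$ takes both values in $t[\kappa_i(\bar a)]$.

Let $q$ be the conjunction of the sentences $\forall\bar y\,?R\bar y$ and $\forall\bar y\forall y\,?(g\bar y=y)$, over the predicates $R$ and function symbols $g$ of $\Sigma$, constants included. It says that all worlds have the same $\Sigma$-reduct. Define the following formulas of rank 0:
$$\mathrm{det}_0:=\forall\bar z(\kappa_0(\bar z)\to q),\qquad\mathrm{det}_i:=\forall\bar z(\kappa_i(\bar z)\to{?p})\quad(i\ge1),$$
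$$\mathrm{gap}_j:=\bigsqcup_{0\le i\le j}\mathsf E\bar z\,\neg\kappa_i(\bar z)\ \sqcup\bigsqcup_{j<i\le n}\mathsf E\bar z\,(\kappa_i(\bar z)\to{?p}).$$

**Lemma 2.**

(i) The substates of $s^+$ that support $\mathrm{det}_0$ and refute $\mathrm{gap}_0$ are exactly those that hold some $k$-sample $f$ of $s$. Every sample occurs.

(ii) Suppose $t$ holds $(f,X_1,\dots,X_{j-1})$. The substates of $t$ that support $\mathrm{det}_j$ and refute $\mathrm{gap}_j$ are exactly those that hold $(f,X_1,\dots,X_j)$ for some $X_j$. Every $X_j\subseteq D^r$ occurs.

*Proof.* Refuting $\mathrm{gap}_j$ amounts to condition 3 together with the nonemptiness requirements in conditions 1 and 2. The formula $\mathrm{det}_j$ is the constancy requirement at index $j$. At smaller indices, constancy and the stored values are inherited from $t$. To realize a given $f$ or $X_j$, delete the $\tau_j$-worlds that disagree with it. This does not affect the other indices. ∎

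Obtain $\varphi_n$ from $\Phi_n$ by replacing $\vee,\exists$ with $\sqcup,\mathsf E$. Keep equality literals between variables, and replace the other literals as follows, where $\pm$ is an optional negation:
$$\begin{aligned}
\pm X_i\bar z&\ \mapsto\ \kappa_i(\bar z)\to\pm p,\\
\pm R(\bar z,\bar y)&\ \mapsto\ \kappa_0(\bar z)\to\pm R\bar y,\\
\pm(g(\bar z,\bar y)=y)&\ \mapsto\ \kappa_0(\bar z)\to\pm(g\bar y=y).
\end{aligned}$$
Then put
$$\varphi_{j-1}:=\mathrm{det}_j\wedge\varphi_j\to\mathrm{gap}_j.\tag{2}$$

We claim that a state holding $(f,X_1,\dots,X_j)$ supports $\varphi_j$ iff $(\mathfrak A_f,X_1,\dots,X_j)\models\Phi_j$. For $j=n$, this holds for literals by conditions 1 and 2, and extends to $\Phi_n$ by induction on the formula. For the step from $j$ to $j-1$, Lemma 2(ii) shows that (2) is supported iff no $X_j$ makes $\Phi_j$ true. That is (1).

Finally put
$$\varphi:=\mathrm{det}_0\to\varphi_0\sqcup\mathrm{gap}_0.$$
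By Lemma 2(i), $s^+\models\varphi$ iff $\mathfrak A_f\models\Phi$ for every sample $f$. Each $\varphi_j$ has rank at most $n-j$, so $\varphi$ has rank at most $n$. This proves (a).

### 3.3 Part (b)

Formulas of InqBT+[x] are downward closed. Write their satisfaction clauses in second-order logic, with the team as a relation. The clauses for $\forall$, $\mathsf E$, $[y]$ and classical antecedents pass to a first-order definable team. Only a nonclassical antecedent needs a relation quantifier, and that quantifier is universal. As in §3.1, rank at most $n$ gives a $\Pi^1_n$ sentence.

Conversely, let a $\Pi^1_n$ sentence $\Psi(R)$ define a downward closed property of teams on $k$ variables. A team has at most $|D|^k$ members. So it has the property iff the range of every $k$-sample does. Both $\mathfrak A$ and this range are first-order definable in $\mathfrak A_f$. The condition is therefore a $\mathcal U_n$ property of $s_X$.

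Apply §3.2 and read the auxiliary constants as variables $y_1,\dots,y_m$. The formula $[y_1]\cdots[y_m]\varphi$ defines the property. ∎

**Corollary 3.** In InqBQ and InqBT, rank $n+1$ is strictly more expressive than rank $n$, for every $n\ge1$.

*Proof.* A collapse in InqBQ would imply one in InqBT. By Theorem A(b), every $\Pi^1_{n+1}$ sentence would then be equivalent to a $\Pi^1_n$ sentence. On the structures $(\mathbb N,+,\cdot,c)$, with $c$ an arbitrary number, this contradicts the strictness of the analytical hierarchy. ∎

## 4. Proof of Theorem B

**(a)** A finitely coherent notion is given by finitely many forbidden nonempty finite relations. A copy of a relation $Q$ with field $\{1,\dots,m\}$ is forbidden by
$$\forall y_1\dots\forall y_m\Big(\bigsqcup_{i<j}y_i=y_j\ \sqcup\bigsqcup_{(i_1,\dots,i_k)\in Q}\neg(x_1=y_{i_1}\wedge\dots\wedge x_k=y_{i_k})\Big).$$
So every finitely coherent notion is definable.

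For the converse, let $\operatorname{fld}X$ be the set of values occurring in a team $X$ on $k$ variables. We claim that every formula $\varphi$ in the empty vocabulary has a finite bound $N$ with this property: if $D\setminus\operatorname{fld}X$ is infinite and $X$ refutes $\varphi(\bar b)$, then so does a subteam of size at most $N$.

The induction in Lemma 1 gives finite bounds in every case except $\mathsf E$. Suppose that $X$ refutes $\mathsf Ey\,\psi(y,\bar b)$ and that $N$ works for $\psi$. For each $d\in D$, choose $Y_d\subseteq X$ of size at most $N$ refuting $\psi(d,\bar b)$. Choose $e$ outside $\operatorname{fld}X$ and $\bar b$. Let $B$ consist of $\operatorname{fld}Y_e$ and the entries of $\bar b$.

If $d\notin B$, the transposition of $d$ and $e$ fixes $Y_e$ and $\bar b$. So $Y_e$ refutes $\psi(d,\bar b)$. Hence
$$Y_e\cup\bigcup_{d\in B}Y_d$$
refutes every instance. Its size is at most $N(1+kN+|\bar b|)$, which proves the claim.

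Every relation can be placed in a domain with infinitely many additional elements. By the claim and persistence, every definable dependency notion is finitely coherent. Long cycles show that acyclicity is not.

**(b)** Suppose the two classes coincide. By Theorem A(b), "$R$ is acyclic" is equivalent to a sentence $[y_1]\cdots[y_m]\varphi$, where $\varphi$ is an InqBT formula in the vocabulary $\{R\}$. By assumption, $\varphi$ is defined by some $\Psi(R,T)\in L$, where $T$ stands for the team. Then $\Psi(R,\top)$ belongs to $L$ and says that $R$ is acyclic.

Now read $R$ as a team. Acyclicity is downward closed and $L$-definable, so it is definable in InqBT. This contradicts (a).

**(c)** Let $P$ be unary, and consider the two-sorted sentence
$$\forall w\,\exists x\,\big(P(w,x)\wedge\forall w'\forall y\,(P(w',x)\wedge P(w,y)\to P(w',y))\big).\tag{3}$$
Its world quantifiers are universal, so it is persistent.

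Let $D=(\omega+1)\times\omega$. For $1\le\xi\le\omega$, let $w_\xi$ be the world in which $P=\{(\eta,i):\eta<\xi\}$. The state $s=\{w_n:1\le n<\omega\}$ satisfies (3), with witness $(n-1,0)$ for $w_n$. The state $s\cup\{w_\omega\}$ does not, because $w_\omega$ has no witness.

It therefore suffices to prove, for every infinite $t\subseteq s$ and every formula with parameters, that
$$t\models\varphi\iff t\cup\{w_\omega\}\models\varphi.$$
Right to left is persistence. For left to right, induct on $\varphi$. An atom has the same truth value at $w_\omega$ as at all but finitely many $w_n$, which settles the atomic case. The cases $\bot,\wedge,\sqcup,\forall,\mathsf E$ are immediate.

Suppose $t\models\psi\to\chi$, $u\subseteq t$ and $u\cup\{w_\omega\}\models\psi$. We must show that $u\cup\{w_\omega\}\models\chi$. If $u$ is infinite, then $u\models\chi$ and the induction hypothesis applies.

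If $u$ is finite, let $m$ be the largest index in $u$, or 0 if $u$ is empty. Choose $w_N\in t$ with $N$ greater than $m$ and than all finite first coordinates of the parameters. There is a permutation of $D$ that

- fixes the parameters, and fixes $[0,m)\times\omega$ pointwise;
- maps $[m,\omega)\times\omega$ onto $[m,N)\times\omega$;
- maps $\{\omega\}\times\omega$ onto $[N,\omega]\times\omega$.

It carries $u\cup\{w_\omega\}$ to $u\cup\{w_N\}\subseteq t$. The latter state supports $\psi$, and hence $\chi$. So the former supports $\chi$ too. ∎

## 5. Proof of Theorem C

The support clauses can be written in two-sorted second-order logic. So InqBQ validity reduces to second-order validity, for every signature and either reading of equality. It remains to prove the lower bounds in Theorems C and D.

We first simulate second-order logic with one variable, the predicate $P$, and finitely many rigid predicates called colours. We then remove the colours.

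### 5.1 The source problem

A *hypergraph* is a nonempty set $V$ with a family of subsets, called *lines*. *Set formulas* have variables ranging over subsets of $V$. They are built by $\neg,\wedge,\forall$ from atoms $X\subseteq Y$ and $\mathrm{Line}(X)$. The latter means that $X$ includes a line.

Second-order validity reduces to monadic second-order validity on graphs. This is standard: relativize to a unary predicate, add an injective pairing function to code relations by sets, and interpret the resulting structures in graphs [9, §5.5].

Monadic validity on graphs reduces in turn to validity of set sentences on hypergraphs. Represent vertices by singletons, and call two distinct singletons adjacent if their union satisfies Line. Every hypergraph defines a graph in this way, and every graph arises.

Fix a set sentence $\Phi$. Using dummy quantifiers, write it as $\Phi_0$ in the form (1), with $n\ge1$ and $\Phi_n$ quantifier-free.

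### 5.2 One variable, with colours

Let $J=\{1,\dots,n\}\times\{0,1\}$. The *colours* are pt, ln and the members of $J$. A *coloured model* interprets $P$ and unary predicates $K_c$, one for each colour. The $K_c$ are the same in all worlds, and each individual has exactly one colour. Individuals of colour pt are called *points*.

For $h\in J$, define the classical formulas
$$H_h:=\exists x(K_hx\wedge Px),\qquad\mathrm{miss}_h(x):=\neg(H_h\wedge Px).$$
Let Ax be the conjunction of the following sentences.

**(A1)** The classical sentence saying that $\exists x(K_{\rm pt}x\wedge Px)$ and that exactly one $H_h$ is true.

**(A2)** For all distinct $h,h'\in J$:
$$\forall x\Big((K_{\rm pt}x\vee K_{\rm ln}x)\wedge\big((H_h\wedge Px)\vee(H_{h'}\wedge\neg Px)\big)\ \to\ \forall x\big(K_{\rm pt}x\to\mathrm{miss}_h(x)\sqcup\mathrm{miss}_{h'}(x)\big)\Big).$$

In (A2) the antecedent records information about the first value of $x$ in the state. The variable is then free to be used again.

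We reuse the names det and gap for the following formulas, where $1\le i\le n$, $0\le j\le n$, and the argument $x$ of miss is omitted:
$$\mathrm{det}_i:=\forall x\,(K_{\rm pt}x\to\mathrm{miss}_{i,0}\sqcup\mathrm{miss}_{i,1}),$$
$$\mathrm{gap}_j:=\mathsf Ex\Big(K_{\rm pt}x\wedge\Big(\bigsqcup_{i\le j}(\mathrm{miss}_{i,0}\wedge\mathrm{miss}_{i,1})\sqcup\bigsqcup_{i>j}(\mathrm{miss}_{i,0}\sqcup\mathrm{miss}_{i,1})\Big)\Big).$$

Call a state $S$ *good* if it supports Ax and refutes $\mathrm{gap}_0$. Fix a good $S$, and write $S_h=S[H_h]$ and $[d]=S[Pd]$. A *column* is a set $[d]$ with $d$ a point. Its *cells* are the sets $[d]\cap S_h$.

By (A1), the sets $S_h$ partition $S$ and the columns cover $S$. Since $S$ refutes $\mathrm{gap}_0$, both $S$ and all cells are nonempty.

**Lemma 4.** Let $d$ be a point, and let $e$ have colour pt or ln. If $[d]$ meets $[e]$, then $[d]\subseteq[e]$.

*Proof.* For the value $e$, the antecedent of (A2) restricts $S$ to
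$$(S_h\cap[e])\cup(S_{h'}\setminus[e]).$$
The consequent says that no column meets both parts. So if $[d]\cap S_h$ meets $[e]$, then $[d]\cap S_{h'}\subseteq[e]$ for every $h'\ne h$. These cells are nonempty. Exchanging the roles of $h$ and one such $h'$ gives $[d]\cap S_h\subseteq[e]$ as well. ∎

Thus the columns partition $S$, and $[e]$ is a union of columns whenever $e$ has colour ln. Let $\mathcal H(S)$ be the hypergraph whose vertices are the columns, with a line $\{v:v\subseteq[e]\}$ for each such $e$.

Every hypergraph $(V,\Lambda)$ arises in this way, up to isomorphism. Take as domain the disjoint union of $V$, $\Lambda$ and $J$. Colour $V$ by pt, $\Lambda$ by ln, and each $h\in J$ by $h$. For $v\in V$ and $h\in J$, take a world in which
$$P=\{v,h\}\cup\{\ell\in\Lambda:v\in\ell\}.\tag{4}$$
These worlds form a good state. Its cells are singletons, and its hypergraph is isomorphic to $(V,\Lambda)$.

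Return to an arbitrary good $S$. For sets of columns $X_1,\dots,X_j$, say that $t\subseteq S$ *holds* $(X_1,\dots,X_j)$ if, for every column $v$:

- for $i\le j$, the state $t$ meets $v\cap S_{i,1}$ iff $v\in X_i$, and meets $v\cap S_{i,0}$ iff $v\notin X_i$;
- for $i>j$, it meets both of these cells.

In particular, $S$ holds the empty tuple.

The analogue of Lemma 2(ii) is true. Suppose $t$ holds $(X_1,\dots,X_{j-1})$. A substate refutes $\mathrm{gap}_j$ iff, in every column, it meets at least one cell at each index $i\le j$ and both cells at each index $i>j$. It supports $\mathrm{det}_j$ iff it meets at most one cell at index $j$ in every column. So the substates with both properties are exactly those that hold an extension $(X_1,\dots,X_j)$. Since the cells are pairwise disjoint, every $X_j$ is obtained by deleting cells.

Likewise, if $t$ holds $(X_1,\dots,X_n)$, then its substates that refute $\mathrm{gap}_n$ are exactly those that hold the same tuple. They include $t$ itself.

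Translate quantifier-free set formulas by
$$\begin{aligned}
(X_i\subseteq X_l)'&:=\forall x(K_{\rm pt}x\to\mathrm{miss}_{i,1}\sqcup\mathrm{miss}_{l,0}),&\qquad(\theta\wedge\eta)'&:=\theta'\wedge\eta',\\
\mathrm{Line}(X_i)'&:=\mathsf Ex(K_{\rm ln}x\wedge\mathrm{miss}_{i,0}),&(\neg\theta)'&:=\theta'\to\mathrm{gap}_n.
\end{aligned}$$
By induction, a state holding $(X_1,\dots,X_n)$ supports $\theta'$ iff $\theta$ is true of this tuple in $\mathcal H(S)$. The case of Line uses that $[e]$ is a union of columns. The case of negation uses the preceding paragraph.

Put $\varphi_n:=\Phi_n'$, and define $\varphi_{j-1}$ by (2). The downward induction of §3.2 gives $S\models\varphi_0$ iff $\mathcal H(S)\models\Phi$. Put
$$\chi:=\mathrm{Ax}\to\varphi_0\sqcup\mathrm{gap}_0 .$$
This sentence uses only the variable $x$, and we have proved:

> (∗) A state of a coloured model refutes $\chi$ iff it has a good substate $S$ with $\mathcal H(S)\not\models\Phi$.

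Hence $\chi$ is valid on coloured models iff $\Phi$ is valid on hypergraphs.

### 5.3 Removing the colours

The next lemma simulates one model inside another while a set $F$ of worlds is kept fixed.

**Lemma 5.** Let a state $S$ with domain $D$ be the disjoint union of $F$ and $W$. Let $M$ be a model, possibly in another signature, with set of worlds $W$ and nonempty domain $D'\subseteq D$. Suppose there are formulas $\gamma$, $\delta(x)$ and $\theta^\circ$, for $\theta$ atomic or $\bot$, such that:

1. for $t\subseteq S$, we have $t\models\gamma$ iff $F\not\subseteq t$;
2. for $u\subseteq W$, we have $F\cup u\models\delta(d)$ iff $d\in D'$;
3. for $u\subseteq W$ and parameters from $D'$, we have $F\cup u\models\theta^\circ$ iff $M,u\models\theta$.

Extend $^\circ$ so that it commutes with $\wedge$ and $\sqcup$, and put
$$(\varphi\to\psi)^\circ:=\varphi^\circ\to\psi^\circ\sqcup\gamma,$$
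$$(\forall x\varphi)^\circ:=\forall x(\delta(x)\to\varphi^\circ\sqcup\gamma),\qquad(\mathsf Ex\varphi)^\circ:=\mathsf Ex(\delta(x)\wedge\varphi^\circ).$$
Then condition 3 holds for all formulas.

*Proof.* Induct on the formula. The cases $\wedge,\sqcup,\mathsf E$ are immediate. The substates of $F\cup u$ that refute $\gamma$ are exactly the sets $F\cup u'$ with $u'\subseteq u$. This gives the case of implication.

It also shows that $F\cup u\models(\forall x\varphi)^\circ$ iff $M,u'\models\varphi(d)$ for all $d\in D'$ and $u'\subseteq u$. By persistence, this is equivalent to $M,u\models\forall x\varphi$. ∎

Now work in the signature $\{P\}$. Define sentences of $\mathcal L(P,x)$ by $C_0:=\bot$, $C_1:=\forall x\,?Px$ and, for $N\ge2$,
$$C_N:=\mathsf Ex\bigsqcup_{0<i<N}\big((Px\to C_i)\wedge(\neg Px\to C_{N-i})\big).$$
Then $s\models C_N$ iff $|s|\le N$. This is clear for $N\le1$. For $N\ge2$, left to right follows by induction. For right to left, any individual works if $|s|\le1$. Otherwise some $Pd$ splits $s$ into two nonempty parts, and we take $i=|s[Pd]|$.

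Number the colours $1,\dots,m-2$, and put
$$\gamma:=\mathsf Ex\,Px,\qquad\nu:=C_m\to\gamma,$$
$$\mu:=\mathsf Ex\Big((\neg Px\to C_m)\wedge\big((\neg Px\to C_{m-1})\to\gamma\big)\Big).$$

**Lemma 6.** If $S$ supports $\mu$ and refutes $\nu$, there is $F\subseteq S$ with $|F|=m$ such that, for all $t\subseteq S$, we have $t\models\gamma$ iff $F\not\subseteq t$.

*Proof.* Let $d$ witness $\mu$, and let $F=S[\neg Pd]$. Then $|F|\le m$, and every $t\subseteq S$ with $|t\cap F|\le m-1$ supports $\gamma$.

Since $S$ refutes $\nu$, some $t_0\subseteq S$ of size at most $m$ refutes $\gamma$. Then $|t_0\cap F|\ge m$, so $t_0=F$ and $|F|=m$. By persistence, every superset of $F$ refutes $\gamma$. Every other substate meets $F$ in at most $m-1$ worlds, and so supports $\gamma$. ∎

Given such $S$ and $F$, define the *colour* of an individual $d$ to be $|F[Pd]|$. Let $W=S\setminus F$, and let $D'$ be the set of individuals with colour in $\{1,\dots,m-2\}$. If $D'\ne\emptyset$, restricting the worlds of $W$ to $D'$ gives a coloured model $M_S$.

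For $1\le j\le m-2$, put
$$\mathrm{col}_j(x):=C_m\to\gamma\sqcup\big((Px\to C_j)\wedge(\neg Px\to C_{m-j})\big).$$
Let $u\subseteq W$. The only substate of $F\cup u$ that has at most $m$ worlds and refutes $\gamma$ is $F$. So $F\cup u\models\mathrm{col}_j(d)$ iff $d$ has colour $j$. Define
$$\delta(x):=\bigsqcup_j\mathrm{col}_j(x),\qquad\bot^\circ:=C_m,\qquad(K_jx)^\circ:=C_m\sqcup\mathrm{col}_j(x),$$
$$(Px)^\circ:=\bigsqcup_j\big(\mathrm{col}_j(x)\wedge(\neg Px\to C_{m-j})\big).$$

These formulas satisfy the hypotheses of Lemma 5 for $M_S$. First, $F\cup u\models C_m$ iff $u=\emptyset$. Second, if $d$ has colour $j$, then $F$ already contains $m-j$ worlds where $Pd$ fails. So $F\cup u\models\neg Pd\to C_{m-j}$ iff $Pd$ holds throughout $u$.

The output of the reduction is the sentence
$$\sigma_\Phi:=\mu\wedge\mathsf Ex\,\delta(x)\to\chi^\circ\sqcup\nu,$$
which belongs to $\mathcal L(P,x)$.

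**Lemma 7.** $\sigma_\Phi$ is valid iff $\chi$ is valid on coloured models.

*Proof.* If $\sigma_\Phi$ is not valid, some $S$ supports $\mu\wedge\mathsf Ex\,\delta$ and refutes both $\nu$ and $\chi^\circ$. By Lemmas 6 and 5, the coloured model $M_S$ is defined and $W$ refutes $\chi$ in it.

Conversely, suppose a state $W$ of a coloured model with domain $D'$ refutes $\chi$. We may assume that its worlds are distinct structures, so that they differ on $P$. Add new worlds $F=\{f_1,\dots,f_m\}$ and new individuals $d_0,\dots,d_m$. On $S=F\cup W$, interpret $P$ by
$$S[Pd_0]=W,\qquad S[Pd_i]=S\setminus\{f_i\}\quad(1\le i\le m),$$
$$S[Pd]=W[Pd]\cup\{f_1,\dots,f_j\}\quad\text{for }d\in D'\text{ of colour }j.$$

The worlds of $S$ are distinct $\{P\}$-structures. No set $S[Pd]$ includes $F$. Using the individuals $d_i$, it follows that a substate supports $\gamma$ iff it does not include $F$. Hence $S$ refutes $\nu$, and $d_0$ witnesses $\mu$.

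The individual $d_0$ has colour 0, the other $d_i$ have colour $m-1$, and the members of $D'$ keep their colours. So $M_S$ is the given model, and $S\models\mathsf Ex\,\delta$. By Lemma 5, $S$ refutes $\chi^\circ$. Therefore $S$ refutes $\sigma_\Phi$. ∎

The map $\Phi\mapsto\sigma_\Phi$ is computable, so validity for $\mathcal L(P,x)$ is SO-complete. The reduction is provably correct in ZFC. For example, it gives a sentence of $\mathcal L(P,x)$ that is valid iff the continuum hypothesis holds.

### 5.4 Failure of compactness

Let $\Phi$ say that the associated graph is not a finite path with at least two vertices. This is expressible, since such paths are exactly the connected graphs of maximum degree at most two with two vertices of degree one. Put $\sigma=\sigma_\Phi$.

*Every state refuting $\sigma$ has a finite substate refuting $\sigma$.* Pass to a substate $S=F\cup W$ as in the first paragraph of the proof of Lemma 7. By (∗), $W$ has a good substate whose hypergraph falsifies $\Phi$. That substate has finitely many columns. Choosing one world from each cell gives a finite good state $u$ with an isomorphic hypergraph. Then $F\cup u$ supports the antecedent of $\sigma$ by persistence, and refutes both $\nu$ and $\chi^\circ$. Consequently
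$$\{C_N\to\sigma:N\in\mathbb N\}\models\sigma .$$

*No finite subset of these premises suffices.* Given $N$, build $S$ from a path with more than $N$ vertices, using (4) and Lemma 7. Then $S$ refutes $\sigma$. By Lemma 5 and (∗), every substate refuting $\sigma$ includes a good state of $M_S$. It therefore meets every cell and has more than $N$ worlds. So $S$ supports $C_i\to\sigma$ for all $i\le N$.

This completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

**Decidable cases.** If there is no predicate of positive arity, all atoms are propositional letters and all quantifiers are vacuous. Only finitely many states need to be checked.

With identity, one constant and $l$ propositional letters, a world is an element of $D$ together with a valuation. A state is therefore a $2^l$-tuple of subsets of $D$. Support translates into monadic second-order logic over pure sets, which is decidable [10]. This also covers the case with no constant.

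**Hard cases by substitution.** Substituting a classical formula for $Px$ preserves validity. So it suffices to find a classical formula that can realize the countermodels built in Lemma 7. In (a), interpret equality as identity unless stated otherwise.

- If $R$ has positive arity and is not equality, use $R(x,\dots,x)$.
- With identity and a function symbol $g$ of positive arity, use $g(x,\dots,x)=x$. It can define any subset of a domain with at least two elements.
- With world-dependent equality, substitute $x\ne y$ and prefix $\forall y$. Add to the countermodel an individual $e$ that satisfies $P$ at no world. It has colour 0, so $\sigma_\Phi$ is still refuted. At each world, let two individuals be equal iff they agree on $P$. Then $x\ne e$ defines $P$. Interpret the other predicates as empty and the functions as constant, so that equality is a congruence.

**Identity and two constants.** This is the remaining case. Call the constants $a,b$, and identify worlds with pairs in $D^2$. The formula $o(y,z):=\neg(a=y\wedge b=z)$ says that the pair $(y,z)$ is absent from the state. With $e$ a further variable, redefine
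$$\gamma:=\mathsf Ey\,\mathsf Ez\,(y\ne z\wedge o(y,z)\wedge o(z,y)),\qquad\delta(x):=x\ne e\wedge o(x,e),$$
$$\bot^\circ:=\forall y\,o(y,y),\qquad(Px)^\circ:=\forall y\,(o(y,y)\sqcup y=x\sqcup o(y,x)).$$
Also put
$$\beta:=\forall y\forall z\,(y=z\sqcup o(y,z)\sqcup o(z,y)).$$
We show that a sentence $\sigma\in\mathcal L(P,x)$ is valid iff
$$\forall e\,\big(\beta\wedge\mathsf Ex\,\delta(x)\to\sigma^\circ\sqcup\gamma\big)\tag{5}$$
is valid.

Suppose that, for some value of $e$, a state $S$ supports $\beta\wedge\mathsf Ex\,\delta$ and refutes $\gamma$. Then $|D|\ge2$, and the off-diagonal part $F$ of $S$ is a tournament on $D$. That is, $F$ contains exactly one of $(y,z)$ and $(z,y)$ whenever $y\ne z$. Hence a substate of $S$ supports $\gamma$ iff it does not include $F$.

Let $W$ be the diagonal part of $S$, and let $D'=\{d:(e,d)\in F\}$. This set is nonempty because $S\models\mathsf Ex\,\delta$. At the world $(y,y)\in W$, put
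$$P=\{d\in D':(y,d)\notin F\}.$$
This defines a model $M$ satisfying the hypotheses of Lemma 5. So $S\models\sigma^\circ$ iff $M,W\models\sigma$. In particular, (5) is valid if $\sigma$ is.

Every $\{P\}$-model, with worlds $W_0$ and domain $D'$, arises in this way. Let $D$ be the disjoint union of $W_0$, $D'$ and $\{e\}$. Choose a tournament $F$ on $D$ such that, for $d\in D'$ and $w\in W_0$:

- $(e,d)\in F$ and $(w,e)\in F$;
- $(w,d)\in F$ iff $Pd$ fails at $w$.

Take $S=F\cup\{(w,w):w\in W_0\}$. If the given model refutes $\sigma$, then $S$ refutes (5). Theorem C now gives SO-completeness. ∎

Reading $a,b$ as team variables, the last reduction also shows that validity in InqBT is SO-complete for formulas with two free variables in the empty vocabulary.
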